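\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Dirac's Problem for Pseudoline Arrangements\\ of Bounded Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct arrangements of $n$ pseudolines, no five of them concurrent, with only $(3/7+o(1))n$ vertices on each pseudoline. This solves a problem of Lund, Purdy and Smith, and the constant is optimal. If six pseudolines may be concurrent, the optimal constant is $3/8$. With twelve we reach $33/89$, which improves on the constant $4/9$ known for unrestricted arrangements.
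\end{abstract}

\section{Introduction}

In \cite{LPS14}, Lund, Purdy and Smith disprove the pseudoline version of the strong Dirac conjecture. The conjecture predicts that among $n$ non-concurrent lines in the real projective plane there is one containing at least $n/2-O(1)$ intersection points. Their arrangements have at most $4n/9$ vertices on each of $n$ pseudolines, but about a third of the pseudolines pass through a single point. They ask whether such a point is unavoidable \cite[Problem 3]{LPS14}: is there, for some $\eps>0$, an infinite family of arrangements in which no vertex lies on $\Omega(n)$ pseudolines and no pseudoline contains more than $n/(2+\eps)$ vertices? We show that such families exist even with bounded multiplicities. Write $r(\mA)$ for the largest number of vertices on a pseudoline of $\mA$, and let $r_M(n)$ be the minimum of $r(\mA)$ over all arrangements of $n$ pseudolines with at most $M$ pseudolines through any point. Clearly $r_3(n)\geq (n-1)/2$, so $M=4$ is the first case in which the constant can drop below $1/2$. Our main theorem determines the constant in this case and for $M=6$.

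\begin{thm}
\label{thm:main}
As $n\to\infty$ we have
\begin{equation*}
r_4(n)=\Bigl(\frac37+o(1)\Bigr)n,\qquad
r_6(n)=\Bigl(\frac38+o(1)\Bigr)n,\qquad
r_{12}(n)\leq\Bigl(\frac{33}{89}+o(1)\Bigr)n.
\end{equation*}
\end{thm}

The question for straight lines goes back to Dirac \cite{Di51}; see \cite[Chapter 7]{BMP05} for its history. A linear lower bound was proved by Beck \cite{Be83} and by Szemer\'edi and Trotter \cite{ST83}. Payne and Wood \cite{PW14} obtained $n/37$ and Han \cite{Ha17} obtained $n/3$, in both cases using inequalities from the theory of algebraic surfaces. The linear bound also holds for pseudolines, where Dumitrescu \cite{Du22} gave an explicit constant. Problem 1 of \cite{LPS14} asks for the best constant for pseudolines. As far as we know, the smallest upper bound was the value $4/9$, which comes from a dihedrally symmetric family of Berman \cite{Ber08}. Theorem \ref{thm:main} lowers it from $0.444\ldots$ to $0.370\ldots$. We do not determine the best constant for unrestricted multiplicities, and our constructions say nothing about straight lines.

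Here is an outline of the paper. In Section \ref{sec:prelim} we attach to a periodic arrangement of straight lines in $\R^2$ its \emph{profile}, which records how often vertices of each multiplicity occur, and we compute the examples behind the three constants. We also prove a variance estimate for random lines and the lower bounds of Theorem \ref{thm:main}. The latter combine Melchior's identity \cite{Me41} with a count of edges between double points, of the kind used by Shnurnikov \cite{Sh16}.

In Section \ref{sec:main} we show that every profile of a periodic arrangement occurs asymptotically on every single pseudoline of a finite arrangement (Theorem \ref{thm:transfer}). Bundles of parallel pseudolines crossing in a lattice pattern are familiar from lower bounds for the number of arrangements \cite{FV11,DM20}. There the full pattern appears only where all bundles overlap, which accounts for a fixed fraction of the crossings. We need it to account for almost all of them. To achieve this we reroute the lines meeting a disc through concentric bands, in each of which they have the slopes and densities of the periodic arrangement. The widths of the bands are found from the outside in, as in the classical Herglotz--Wiechert reconstruction of a radial medium from its rays. Different lines fare differently in one disc, but the differences average out when the projective plane is packed with small discs. As a further consequence we solve asymptotically the orchard problem for quadruple points of pseudolines (Corollary \ref{cor:orchard}).

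\section{Preliminaries}
\label{sec:prelim}

This section fixes notation for finite and periodic arrangements and collects the facts about random lines that the construction needs. It ends with the lower bounds.

\subsection{Arrangements of pseudolines}

A \emph{pseudoline} is a non-contractible simple closed curve in the real projective plane. An \emph{arrangement} is a finite set of pseudolines any two of which have exactly one common point; they necessarily cross there. These points are the \emph{vertices}, and the \emph{multiplicity} of a vertex is the number of pseudolines through it. We write $t_k$ for the number of vertices of multiplicity $k$, and $v_k(L)$ for the number of those on the pseudoline $L$. For an arrangement of $n$ pseudolines,
\begin{equation}
\label{eq:pairs}
\sum_k (k-1)v_k(L)=n-1\qquad\text{and}\qquad \sum_k k(k-1)t_k=n(n-1).
\end{equation}

If the pseudolines are not all concurrent, they decompose the projective plane into polygons with at least three sides \cite{Gr72}. There are $\sum kt_k$ edges and hence, by Euler's formula, $f=1+\sum(k-1)t_k$ faces. Let $Z\geq0$ be the sum over all faces of the number of sides minus three. Then $Z=2\sum kt_k-3f$, which gives Melchior's identity
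\begin{equation}
\label{eq:melchior}
t_2=3+Z+\sum_{k\geq3}(k-3)t_k.
\end{equation}

\subsection{Periodic arrangements}
\label{subsec:periodic}

\begin{defn}
A \emph{periodic arrangement} $\mP$ is a union of finitely many $\Z^2$-orbits of straight lines of rational direction in $\R^2$, not all parallel. Let $\tau_k$ be its number of vertices of multiplicity $k$ per unit area, and put
\begin{equation*}
X=\sum_k k(k-1)\tau_k,\qquad \gamma_k=\frac{k\tau_k}{X},\qquad \kappa(\mP)=\sum_k\gamma_k.
\end{equation*}
We call $(\gamma_k)_{k\geq2}$ the \emph{profile} of $\mP$. It satisfies $\sum(k-1)\gamma_k=1$ and is unaffected by linear changes of coordinates.
\end{defn}

For a finite set $V\subseteq\Z^2$ of pairwise linearly independent vectors, let $\mP(V)$ consist of the lines $\langle\alpha,z\rangle=c$ with $\alpha\in V$ and $c\in\Z$. It has $|V|$ directions. We use the sets $V_j$ of solutions, up to sign, of $a^2-ab+b^2=j$:
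\begin{align*}
V_1&=\{(1,0),(0,1),(1,1)\},\\
V_3&=\{(2,1),(1,2),(1,-1)\},\\
V_4&=\{(2,0),(0,2),(2,2)\},\\
V_7&=\{(3,1),(2,3),(1,-2),(3,2),(1,3),(2,-1)\}.
\end{align*}
Indexing by the number of directions, we set
\begin{gather*}
\mP_2=\mP(\{(1,0),(0,1)\}),\qquad \mP_3=\mP(V_1),\qquad \mP_4=\mP(V_1\cup\{(1,-1)\}),\\
\mP_6=\mP(V_1\cup V_3),\qquad \mP_{12}=\mP(V_3\cup V_4\cup V_7).
\end{gather*}
All vertices of $\mP_2$ are double, and all vertices of $\mP_3$ are triple.

\begin{lem}
\label{lem:examples}
The nonzero $\tau_k$ are $\tau_2=\tau_4=1$ for $\mP_4$, and $\tau_2=3$, $\tau_3=2$, $\tau_6=1$ for $\mP_6$. Moreover,
\begin{equation*}
\kappa(\mP_4)=\frac37,\qquad\kappa(\mP_6)=\frac38,\qquad\kappa(\mP_{12})=\frac{33}{89}.
\end{equation*}
\end{lem}

\begin{proof}
We work on the torus $\R^2/\Z^2$. The lines belonging to $\alpha$ meet those belonging to $\beta$ in a subgroup of order $|\det(\alpha,\beta)|$. In particular, $X$ is the sum of these numbers over all ordered pairs.

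For $\mP_4$, the only determinant other than $\pm1$ comes from $(1,1)$ and $(1,-1)$, which give the double point $(\frac12,\frac12)$. Hence $\kappa=6/14$. For $\mP_6$, the three vectors of $V_3$ give the two triple points $\pm(\frac13,\frac13)$. The three pairs of determinant $\pm2$ give the three points of order two, and all other pairs meet only in the origin. Hence $\kappa=18/48$.

For $\mP_{12}$ we compute $\sum k\tau_k$ by counting the vertices on the lines belonging to each $\alpha$. The automorphisms of the form $a^2-ab+b^2$ permute each $V_j$ transitively up to sign, so three cases suffice. If $\alpha$ is primitive, its lines form a circle subgroup. The vertices on it are the points whose order divides one of the numbers $|\det(\alpha,\beta)|$, $\beta\neq\alpha$.

For $\alpha=(3,1)$ these numbers are $1,5,4,2,6,4,7,7,3,8,5$, with sum $52$. The vertices are the $22$ points of order at most $8$. For $\alpha=(2,1)$ they are $3,3,2,4,2,1,4,5,1,5,4$, with sum $34$, and the vertices are the $10$ points of order at most $5$. For $\alpha=(2,0)$ the determinants have sum $40$ in absolute value, and there are two circles. The vertices on them are
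\begin{equation*}
(0,y)\ \text{ for } y\in\{0,\tfrac13,\tfrac12,\tfrac23\},\qquad
(\tfrac12,y)\ \text{ for } y\in\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\}.
\end{equation*}
Therefore
\begin{equation*}
\kappa(\mP_{12})=\frac{6\cdot22+3\cdot10+3\cdot12}{6\cdot52+3\cdot34+3\cdot40}=\frac{198}{534}=\frac{33}{89}.\qedhere
\end{equation*}
\end{proof}

We now choose convenient coordinates $(x,y)$ for an arbitrary periodic arrangement $\mP$. After a change of basis of $\Z^2$, no line is vertical. Let $\lambda_1<\dots<\lambda_s$ be the slopes and let $T>0$ be a vertical period. The lines of \emph{type} $i$ are
\begin{equation*}
L_{i,m}\colon\ y=\lambda_ix+g_{i,m},\qquad m\in\Z,
\end{equation*}
where $g_{i,m}$ increases with $m$ and $g_{i,m+\nu_i}=g_{i,m}+T$ for a positive integer $\nu_i$. Put $\delta_i=\nu_i/T$. We rescale $y$, and with it the slopes and intercepts, so that $\sum\delta_i=2$. From now on $\tau_k$ and $X$ refer to these coordinates.

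For $L\in\mP$ let $a_k(L)$ be the number of vertices of multiplicity $k$ on $L$ per unit of $x$, and let $a_{ik}$ be the average of $a_k(L_{i,m})$ over $\nu_i$ consecutive values of $m$. Counting incidences, and counting the lines that cross $L_{i,m}$, we get
\begin{equation}
\label{eq:densities}
\sum_i\delta_ia_{ik}=k\tau_k,\qquad
\sum_k(k-1)a_k(L_{i,m})=\sum_{i'}\delta_{i'}|\lambda_i-\lambda_{i'}|.
\end{equation}
Partition $[-1,1]$ into consecutive intervals of lengths $\delta_1,\dots,\delta_s$. Let $\lambda(u)$ and $\bar a_k(u)$ be the step functions with values $\lambda_i$ and $a_{ik}$ on the $i$-th interval. The function
\begin{equation*}
W(u)=\lambda(u)-\lambda(-u),\qquad 0\leq u\leq1,
\end{equation*}
is nonnegative and nondecreasing, and $W(1)>0$. By \eqref{eq:densities} and the monotonicity of $\lambda$,
\begin{equation}
\label{eq:X}
X=\int_{-1}^1\int_{-1}^1|\lambda(u)-\lambda(v)|\,du\,dv
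=4\int_{-1}^1u\lambda(u)\,du=4\int_0^1uW(u)\,du.
\end{equation}

\subsection{Random lines}
\label{subsec:random}

We regard the projective plane as the unit sphere modulo $\pm1$. A \emph{random line} $\ell$ is the great circle orthogonal to a uniformly distributed unit vector $\xi$. A \emph{cap} $C$ is a closed disc of some radius $R<\pi/2$ around a point $o$. We write $|C|$ for its fraction of the total area, and $l_C(\ell)$ for the fraction of the length of $\ell$ that lies in $C$. By rotational invariance, $l_C(\ell)$ is the probability that a random line meets $\ell$ inside $C$, and $\E\,l_C=|C|$.

The number $p=p_C(\ell)=|\langle\xi,o\rangle|$ is uniformly distributed in $[0,1]$, and $l_C$ is a function of $p$. The line meets the interior of $C$ if and only if $p<b$, where $b=\sin R$. In that case the endpoints of the chord $\ell\cap C$ have polar angles $\theta$ and $\theta+F(p)$ around $o$. Here $F$ is continuous and strictly decreasing on $[0,b]$ with $F(0)=\pi$ and $F(b)=0$. Given $p$, the angle $\theta$ is uniform modulo $2\pi$.

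Two chords with distinct endpoints meet if and only if their endpoints alternate on the boundary. For given parameters $0<p<p'<b$ this has probability $2F(p')/2\pi$. The larger of two independent parameters has density $2p$, so
\begin{equation}
\label{eq:crofton}
|C|=\frac2\pi\int_0^bpF(p)\,dp.
\end{equation}

The next lemma says that fluctuations attached to many small caps cancel along most lines.

\begin{lem}
\label{lem:variance}
For every $0<\eps<1$ there is $0<\eta\leq\eps^2$ with the following property. Let $\mC$ be a finite set of disjoint caps of radius at most $\eta$. For $C\in\mC$ let $u_C$ be a measurable function of $p_C$ with $|u_C|\leq l_C$ and $\E\,u_C=0$. Then $\E\bigl(\sum_Cu_C\bigr)^2\leq\eps^2$.
\end{lem}

\begin{proof}
Put $\sigma=\eps^2/4$ and take $\eta\leq\sigma$. We bound $\sum_{C,C'}\E(u_Cu_{C'})$. The caps $C'$ whose centers are within distance $\sigma$ of the center of $C$, including $C$ itself, lie in a cap of radius $2\sigma$. The sum of their $l_{C'}$ is therefore at most $4\sigma/\pi$. Since $\sum_Cl_C\leq1$, all such pairs together contribute at most $\eps^2/2$.

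Now suppose that the centers $o,o'$ are at distance $d\in(\sigma,\pi/2]$. The orthogonal projection $z$ of $\xi$ to the plane spanned by $o$ and $o'$ has density $(2\pi)^{-1}(1-|z|^2)^{-1/2}$. Hence $(\langle\xi,o\rangle,\langle\xi,o'\rangle)$ has density
\begin{equation*}
\phi_d(x,y)=\frac1{2\pi}\bigl(\sin^2d-x^2-y^2+2xy\cos d\bigr)^{-1/2}.
\end{equation*}
If $\eta$ is small enough, then $|\phi_d-\phi_d(0,0)|\leq\eps^2/8$ on $[-\eta,\eta]^2$ for all these $d$. The function $x\mapsto u_C(|x|)$ is supported in $[-\eta,\eta]$, has integral zero, and has $L^1$-norm at most $2|C|$. Subtracting the constant $\phi_d(0,0)$ from the density, we find $|\E(u_Cu_{C'})|\leq\frac12\eps^2|C||C'|$. So these pairs also contribute at most $\eps^2/2$.
\end{proof}

\subsection{Counting incidences}

For the lower bounds we supplement \eqref{eq:melchior} by a second inequality.

\begin{lem}
\label{lem:discharging}
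If every pseudoline of an arrangement contains at least four vertices, then $\sum_{k\geq3}(k-4)t_k\leq Z-4$.
\end{lem}

\begin{proof}
Call an edge \emph{light} if both its endpoints are double points. Let $L$ and $L'$ be the pseudolines crossing a light edge at its endpoints. If a face bordering this edge is a triangle, its third corner is $L\cap L'$. It follows that a light edge does not border two triangles, for otherwise $L$ would contain only two vertices. Likewise, a quadrilateral does not have two opposite light edges that both border triangles. Indeed, both triangles would have the corner $L\cap L'$, and $L$ would contain only three vertices.

Give each face the charge $d-1$, where $d$ is the number of its corners at double points. The total charge is $4t_2-f$. Let each triangle pass one unit across each of its light edges. No triangle receives anything, and afterwards every triangle has charge at most $0$. A quadrilateral receives at most two units and ends with at most $5$. A face with $j\geq5$ sides ends with at most $2j-1\leq5(j-3)$. Thus $4t_2-f\leq5Z$. By \eqref{eq:melchior},
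\begin{equation*}
4t_2-f=3t_2-1-\sum_{k\geq3}(k-1)t_k=8+3Z+2\sum_{k\geq3}(k-4)t_k,
\end{equation*}
and the claim follows.
\end{proof}

\begin{prop}
\label{prop:lower}
For $4\leq M\leq6$ and $n\geq3M$ we have $r_M(n)\geq\frac{6}{M+10}(n-1)$.
\end{prop}

\begin{proof}
Let $\mA$ have $n$ pseudolines and multiplicities at most $M$. By \eqref{eq:pairs} every pseudoline contains at least four vertices. Eliminating $t_2$ by \eqref{eq:melchior} gives
\begin{multline*}
6\sum_kk(k-1)t_k-(M+10)\sum_kkt_k\\
=\sum_{k=3}^M\bigl(6(k-3)(k-M)+3(M-2)(k-4)\bigr)t_k-2(M+4)(Z+3).
\end{multline*}
By Lemma \ref{lem:discharging} the right side is at most $3(M-2)(Z-4)-2(M+4)(Z+3)$, which is negative. Hence $n\,r(\mA)\geq\sum kt_k\geq\frac6{M+10}n(n-1)$.
\end{proof}

\section{Arrangements with a Prescribed Profile}
\label{sec:main}

The construction has two stages. First we reroute all lines inside a cap without changing which pairs meet there. Then we do this in many caps, select finitely many of the resulting curves, and move them slightly to create the multiple points.

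\subsection{Rerouting the lines in a cap}
\label{subsec:cap}

Fix $0<\eps<1$, a periodic arrangement $\mP$, and a cap $C$, with the notation of Sections \ref{subsec:periodic} and \ref{subsec:random}. Given numbers $b>p_1>\dots>p_J>0$ and $w_1,\dots,w_J>0$, put
\begin{equation*}
S(p)=\sum_{j:\,p_j>p}w_jW(p/p_j).
\end{equation*}
By \eqref{eq:X},
\begin{equation}
\label{eq:S}
\int_0^bpS(p)\,dp=\frac X4\sum_jw_jp_j^2.
\end{equation}

\begin{lem}
\label{lem:widths}
The numbers $p_j$ and $w_j$ can be chosen such that $S<F$ on $(0,b)$ and
\begin{equation*}
\int_0^bpS(p)\,dp=\vartheta_C\int_0^bpF(p)\,dp\qquad\text{with }1-\eps\leq\vartheta_C\leq1.
\end{equation*}
\end{lem}

\begin{proof}
Let $0<q<1$ and $p_j=bq^j$ for $0\leq j\leq J$. We define nondecreasing functions $S_j$ on $[0,p_j]$ with $S_j(p_j)=F(p_j)$ by $S_0=0$ and
\begin{equation*}
w_j=\frac{F(p_j)-S_{j-1}(p_j)}{W(1)},\qquad S_j(p)=S_{j-1}(p)+w_jW(p/p_j).
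\end{equation*}
Since $S_{j-1}(p_j)\leq F(p_{j-1})<F(p_j)$, each $w_j$ is positive. For $p_j\leq p<p_{j-1}$ we have $S(p)=S_{j-1}(p)\leq F(p_{j-1})<F(p)$, and also
\begin{equation*}
F(p)-S(p)\leq F(p_j)-S_{j-1}(p_j)=w_jW(1).
\end{equation*}
For $p<p_J$ we have $0\leq S(p)\leq F(p_J)<F(p)$. Using \eqref{eq:S} and $S<F$, we obtain
\begin{align*}
\int_0^bp(F-S)\,dp
&\leq\frac{\pi p_J^2}2+\frac{W(1)(q^{-2}-1)}2\sum_jw_jp_j^2\\
&\leq\frac{\pi p_J^2}2+\frac{2W(1)(q^{-2}-1)}X\int_0^bpF\,dp.
\end{align*}
It remains to choose $q$ close to $1$ and then $J$ large.
\end{proof}

Fix such a choice and put $\rho(p)=p+\sum_{j:\,p_j\leq p}w_j$. We use polar coordinates $(x,y)$ on $C$, where $y\in\R/2\pi\Z$ is the angle and the radius $x$ is rescaled so that the boundary is $x=\rho(b)$. The $j$-th \emph{band} is the annulus $\rho(p_j)-w_j<x<\rho(p_j)$. The bands are disjoint. The region $x\geq\rho(p)$ contains the bands with $p_j>p$ and misses the others.

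\begin{defn}
Let $\ell$ be a line with parameters $p\in(0,b)$ and $\theta$. Its two \emph{legs} are the graphs of the continuous functions $y^-$ and $y^+$ on $[\rho(p),\rho(b)]$ determined by the following conditions. At the boundary, $y^-=\theta$ and $y^+=\theta+F(p)$. The slope of $y^\pm$ is $\lambda(\pm p/p_j)$ in the $j$-th band and $0$ outside the bands. The \emph{detour} of $\ell$ runs inwards along the leg $y^-$, then along the circle $x=\rho(p)$ from $y^-(\rho(p))$ to $y^+(\rho(p))$ in the positive direction, and then outwards along the leg $y^+$.
\end{defn}

The difference $y^+-y^-$ is nondecreasing in $x$. It starts at $F(p)-S(p)>0$ and ends at $F(p)<\pi$. So the detour is a simple arc in $C$ with the same endpoints as the chord.

\begin{lem}
\label{lem:crossing}
Fix $0<p<p'<b$. For all but finitely many values of $\theta'-\theta$ modulo $2\pi$, the detours with parameters $(p,\theta)$ and $(p',\theta')$ have exactly one common point if the two chords meet, and none otherwise.
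\end{lem}

\begin{proof}
The second detour stays in $x\geq\rho(p')>\rho(p)$, so it can meet the first one only in the legs. Let $y=\psi(x)$ be one of these legs, and follow the real-valued function $y-\psi(x)$ along the second detour. It is nondecreasing on the circular part. It is also nondecreasing on the inward and the outward part, because
\begin{equation*}
\lambda(-p'/p_j)\leq\lambda(\pm p/p_j)\leq\lambda(p'/p_j)\qquad\text{for }p_j>p'.
\end{equation*}
Its total increase is $F(p')<\pi$. The function is piecewise linear. After excluding finitely many values of $\theta'-\theta$, it does not take a value in $2\pi\Z$ at an endpoint or on an interval. Then the second detour meets the leg exactly once if the endpoint of the leg lies in the boundary arc $(\theta',\theta'+F(p'))$, and otherwise not at all. This arc cannot contain the endpoints of both legs, as $F(p')<F(p)<\pi$. It contains one of them exactly when the endpoints of the two chords alternate.
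\end{proof}

A leg has \emph{type} $i$ in the $j$-th band if it has the form $y=\lambda_ix+c$ there. For a random line, the expected number of legs of type $i$ in this band is $p_j\delta_i$, and given $p$ their intercepts $c$ are uniform modulo $2\pi$. The legs of $n$ random lines thus have the slopes and densities of $\mP$ shrunk by the factor $np_j/2\pi$. Accordingly we define
\begin{equation*}
h_{C,k}(\ell)=\sum_{j:\,p_j>p}\frac{w_jp_j}{2\pi}\bigl(\bar a_k(p/p_j)+\bar a_k(-p/p_j)\bigr),\qquad p=p_C(\ell).
\end{equation*}

\begin{lem}
\label{lem:h}
We have $\E\,h_{C,k}=\vartheta_C\gamma_k|C|$, and $\sum_k(k-1)h_{C,k}\leq l_C$ almost surely.
\end{lem}

\begin{proof}
By \eqref{eq:densities}, \eqref{eq:S} and \eqref{eq:crofton},
\begin{equation*}
\E\,h_{C,k}=\frac{k\tau_k}{2\pi}\sum_jw_jp_j^2=\gamma_k\cdot\frac2\pi\int_0^bpS(p)\,dp=\vartheta_C\gamma_k|C|.
\end{equation*}
In the $j$-th band, a fixed leg of type $i$ meets a leg of type $i'$ with uniform intercept on average $w_j|\lambda_i-\lambda_{i'}|/2\pi$ times. By \eqref{eq:densities}, the sum $\sum(k-1)h_{C,k}(\ell)$ is therefore the expected number of points in the bands at which the detour of $\ell$ meets that of a random line. By Lemma \ref{lem:crossing}, the expected number of such points in all of $C$ is $l_C(\ell)$.
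\end{proof}

Let $\eta$ be as in Lemma \ref{lem:variance}. By the Vitali covering theorem there is a finite set $\mC$ of disjoint caps of radius at most $\eta$ with $\sum|C|\geq1-\eps$. This set does not depend on $\mP$. We carry out the construction above in each of its caps.

\begin{cor}
\label{cor:average}
The function $H_k=\sum_{C\in\mC}h_{C,k}$ satisfies $\E|H_k-\gamma_k|\leq3\eps$.
\end{cor}

\begin{proof}
Put $u_C=h_{C,k}-\vartheta_C\gamma_kl_C$. By Lemma \ref{lem:h} both terms lie between $0$ and $l_C$ and have the same expectation. So Lemma \ref{lem:variance} gives $\E|\sum u_C|\leq\eps$. We have
\begin{equation*}
\gamma_k-H_k=\gamma_k\Bigl(1-\sum_C\vartheta_Cl_C\Bigr)-\sum_Cu_C,
\end{equation*}
and the first term is nonnegative with expectation at most $1-(1-\eps)^2\leq2\eps$.
\end{proof}

\subsection{Creating the multiple points}

We can now pass from periodic arrangements to finite ones. Different caps may use different periodic arrangements, so convex combinations of profiles come at no extra cost.

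\begin{thm}
\label{thm:transfer}
Let $(\gamma_k)$ be a convex combination of the profiles of finitely many periodic arrangements, each with at most $M$ directions. Then there are arrangements $\mA_n$ of $n$ pseudolines, with all multiplicities at most $M$, such that for $2\leq k\leq M$
\begin{equation*}
\max_{L\in\mA_n}\Bigl|\frac{v_k(L)}n-\gamma_k\Bigr|\longrightarrow0\qquad(n\to\infty).
\end{equation*}
\end{thm}

\begin{proof}
Write $\gamma_k=\sum_a\mu_a\gamma_k^a$, where $(\gamma^a_k)$ is the profile of $\mP^a$. Fix a small $\eps>0$ and a set $\mC$ of caps as above. For every cap and every $\mP^a$ construct bands and detours as in Section \ref{subsec:cap}, and let $H_k^a$ be the function of Corollary \ref{cor:average} for $\mP^a$. If one of the $\mP^a$ is assigned to each cap, then replacing all chords of a line by their detours turns it into a pseudoline.

\emph{Sampling.} A sequence $\ell_1,\ell_2,\dots$ of independent random lines almost surely has the following properties.
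\begin{enumerate}
\item[(i)] For each assignment, any two of the resulting pseudolines have exactly one common point, and no three are concurrent.
\item[(ii)] For all $a$ and $k$, the average of $|H_k^a-\gamma_k^a|$ over $\ell_1,\dots,\ell_n$ is at most $4\eps$ for large $n$.
\item[(iii)] Fix a cap, one of the $\mP^a$, a band $j$, and a type $i$. Let $0\leq c_1<\dots<c_{n_i}<2\pi$ be the intercepts of the legs of $\ell_1,\dots,\ell_n$ of this type in this band. Then $n_i/n\to p_j\delta_i$ and $\max_m|c_m-2\pi m/n_i|\to0$.
\end{enumerate}
The first part of (i) follows from Lemma \ref{lem:crossing}. For the second, note that a random rerouted line passes through a given point with probability zero. Inside a cap this holds because $\theta$ is uniform and a detour meets every circle $x=\mathrm{const}$ other than $x=\rho(p)$ at most twice. Property (ii) follows from Corollary \ref{cor:average} and the strong law of large numbers. Property (iii) follows from the same law, applied to the number of intercepts below $2\pi u$ for each rational $u\in[0,1]$.

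Fix a sequence with these properties, a large $n$, and an assignment. We consider the pseudolines obtained from $\ell_1,\dots,\ell_n$. All error terms below refer to $n\to\infty$ with $\eps$ fixed, and are uniform in the pseudolines and in the choices made.

\emph{Aligning the legs.} Consider the $j$-th band of a cap to which $\mP$ is assigned. Let $N$ be the least multiple of $T/2\pi$ such that $2\pi N\delta_i\geq n_i$ for all $i$. By (iii) we have $N/n\to p_j/2\pi$. The shrunken arrangement $N^{-1}\mP$ has vertical period $2\pi$, so it descends to the band, where it has $2\pi N\delta_i$ lines of type $i$. For each $i$ choose a \emph{shift} $e_i\in\{1,\dots,\nu_i\}$ and put
\begin{equation*}
c'_m=g_{i,m+e_i}/N,\qquad 1\leq m\leq n_i.
\end{equation*}
Then $c'_1<\dots<c'_{n_i}<c'_1+2\pi$. Since $g_{i,m}=m/\delta_i+O(1)$, property (iii) shows that $|c'_m-c_m|\leq\Delta$ for all $i$ and $m$, with some positive $\Delta=o(1)$. Let $\chi(x)$ be the piecewise linear function that vanishes at both ends of the band and equals $1$ except on two end intervals of length $\sqrt\Delta$, on which it is linear. Inside the band, replace the $m$-th leg of type $i$ by the graph
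\begin{equation*}
y=\lambda_ix+(1-\chi(x))c_m+\chi(x)c'_m.
\end{equation*}

This does not change the number of common points of any two legs. Legs of the same type remain disjoint, because the inequalities $c_1<\dots<c_{n_i}<c_1+2\pi$ are preserved by convex combinations. For legs of different types, the slopes change by at most $\sqrt\Delta$. The difference of the two functions thus remains strictly monotone, and its values at the ends of the band are the same as before. So it passes through $2\pi\Z$ equally often. This also applies to the two legs of one detour, so the curves remain simple.

After treating all bands we therefore still have an arrangement of $n$ pseudolines. Outside the bands all vertices are double. A point in a band lies on at most one leg of each type, so all multiplicities are at most $M$.

\emph{Counting vertices.} Where $\chi=1$, the $m$-th leg of type $i$ lies on $N^{-1}L_{i,m+e_i}$. This segment contains
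\begin{equation}
\label{eq:leg}
\Bigl(\frac{w_jp_j}{2\pi}\,a_k(L_{i,m+e_i})+o(1)\Bigr)n
\end{equation}
vertices of $N^{-1}\mP$ of multiplicity $k$. Only $\sum_i(2\pi N\delta_i-n_i)=o(n)$ lines of $N^{-1}\mP$ are not occupied by legs, and each of them meets the segment a bounded number of times. Hence \eqref{eq:leg} also counts the vertices of multiplicity $k$ of our arrangement on the segment.

For $\ell\in\{\ell_1,\dots,\ell_n\}$, let $Y_{C,k}(\ell)$ be the sum of the numbers $\frac{w_jp_j}{2\pi}a_k(L_{i,m+e_i})$ over both legs of $\ell$ and all bands of $C$ that they traverse. Put $Y_k=\sum_CY_{C,k}$. The pseudoline obtained from $\ell$ has at least $(Y_k(\ell)-o(1))n$ vertices of multiplicity $k$. By \eqref{eq:densities}, the sum $\sum_k(k-1)Y_{C,k}(\ell)$ equals $\sum_k(k-1)h_{C,k}(\ell)$ whatever the shifts are. Lemma \ref{lem:h} therefore gives $0\leq Y_{C,k}(\ell)\leq l_C(\ell)$.

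\emph{Averaging.} We now make the choices at random, independently for different caps. Each cap is assigned $\mP^a$ with probability $\mu_a$, and then its shifts are chosen uniformly. For fixed $\ell$ the variables $Y_{C,k}(\ell)$, $C\in\mC$, are independent. Their sum has mean $\sum_a\mu_aH_k^a(\ell)$ and variance at most
\begin{equation*}
\sum_Cl_C(\ell)^2\leq\max_Cl_C(\ell)\leq2\eta/\pi\leq\eps^2.
\end{equation*}
Together with (ii), this shows that the average of $|Y_k-\gamma_k|$ over $\ell_1,\dots,\ell_n$ has expectation at most $5\eps$. Put $\beta=\sqrt{5M\eps}$, which we may assume to be less than $1$. For some choice of assignment and shifts, the average of $\sum_{k=2}^M|Y_k-\gamma_k|$ is at most $\beta^2$. For this choice at least $(1-\beta)n$ of the lines are \emph{good}, in the sense that $Y_k\geq\gamma_k-\beta$ for all $k$.

Finally, let a large integer $n_0$ be given. Take $n=\lceil n_0/(1-\beta)\rceil$ and keep exactly $n_0$ good pseudolines. We delete at most $\beta n+1$ pseudolines, and each of them affects only one vertex on any remaining pseudoline $L$. Hence $v_k(L)\geq(\gamma_k-3\beta)n_0$ for $2\leq k\leq M$. Because $\sum(k-1)v_k(L)=n_0-1$ and $\sum(k-1)\gamma_k=1$, these lower bounds imply $v_k(L)\leq(\gamma_k+3M^2\beta)n_0$. As $\beta$ can be made arbitrarily small, the theorem follows.
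\end{proof}

It remains to combine this with the results of Section \ref{sec:prelim}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applied to a single periodic arrangement $\mP$ with $M$ directions, Theorem \ref{thm:transfer} gives $r_M(n)\leq(\kappa(\mP)+o(1))n$. The three upper bounds thus follow from Lemma \ref{lem:examples}. The matching lower bounds for $M=4$ and $M=6$ are given by Proposition \ref{prop:lower}.
\end{proof}

\begin{rem}
Omitting one vector of $V_1$ from $\mP_6$ leaves a periodic arrangement with $\tau_2=\tau_3=2$ and $\tau_5=1$. Hence $r_5(n)/n$ lies between $2/5-o(1)$ and $5/12+o(1)$. We do not know the correct constant for $M=5$, nor for any $M\geq7$.
\end{rem}

The orchard problem asks for the largest number of triple points of $n$ lines or pseudolines, which is $n^2/6-O(n)$ \cite{BGS74}. For quadruple points of pseudolines, the standard upper bound coming from Melchior's identity is asymptotically sharp.

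\begin{cor}
\label{cor:orchard}
The largest number of vertices of multiplicity four in an arrangement of $n$ pseudolines is $(1/14+o(1))n^2$. The same holds for arrangements in which no five pseudolines are concurrent.
\end{cor}

\begin{proof}
Unless all pseudolines are concurrent, \eqref{eq:melchior} gives $t_2\geq t_4$, and then $14t_4\leq n(n-1)$ by \eqref{eq:pairs}. The arrangements of Theorem \ref{thm:transfer} have $t_k=(\gamma_k/k+o(1))n^2$, and $\gamma_4/4=1/14$ for $\mP_4$.
\end{proof}

We close by showing that, when no five pseudolines are concurrent, \eqref{eq:pairs} and \eqref{eq:melchior} give the only restrictions on the numbers $t_k$ to leading order.

\begin{cor}
Consider sequences of arrangements of $n\to\infty$ pseudolines with multiplicities at most four. The possible limits of $(t_2,t_3,t_4)/n^2$ form the triangle with vertices $(\frac12,0,0)$, $(0,\frac16,0)$ and $(\frac1{14},0,\frac1{14})$.
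\end{cor}

\begin{proof}
By \eqref{eq:pairs} and \eqref{eq:melchior}, a limit $(x_2,x_3,x_4)$ satisfies $2x_2+6x_3+12x_4=1$, $x_3\geq0$ and $x_2\geq x_4\geq0$. These conditions define the triangle. Its vertices are the vectors $(\gamma_k/k)$ of $\mP_2$, $\mP_3$ and $\mP_4$, so every point of it is a limit by Theorem \ref{thm:transfer}.
\end{proof}

\end{document}
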